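# Degree-independent local iterations for upwind HDG discretizations

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

Muralikrishnan, Tran and Bui-Thanh [1] introduced iHDG, a solver for upwind hybridized discontinuous Galerkin (HDG) methods that uses only independent local solves. For scalar transport they obtained a convergence rate independent of the polynomial degree $p$. For the linearized shallow water and convection–diffusion equations they proved convergence only under restrictions on $p$ and the mesh size $h$.

Their later method iHDG-II [2] terminates for transport and converges unconditionally for the other two problems. Its iteration count there grows like $p^2/h$. To my knowledge, this is the best existing bound for local iterations on these discretizations.

There are several related results for other discretizations.

- Gander and Hajian [3] analyze an optimized Schwarz method for a hybridized interior penalty discretization of reaction–diffusion. With one element per subdomain, their bound is $O(p/h)$ iterations.
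- Modave and Chaumont-Frelet [4] prove strict contraction of an elementwise iteration for Helmholtz problems.
- Degree-robust vertex-patch preconditioners are known for symmetric elliptic problems with conforming or interior penalty elements [5, 6, 7].
- Schöberl and Lehrenfeld [8] obtain polylogarithmic condition numbers for a primal hybrid discretization of diffusion.

This paper obtains degree independence for both remaining problems of [1], without changing the discretization and without a coarse solve. We give two versions of a new iteration. The first uses only element and face solves, as iHDG does. The second groups the faces around each vertex.

The table gives the order of the number of iterations per digit of accuracy on fine meshes. Here $\mathrm{Co}$ is the Courant number, and the coefficients are fixed in the last column.

| Method | Shallow water | Convection–diffusion |
|---|---|---|
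| iHDG [1] | may diverge | may diverge |
| iHDG-II [2] | $p^2\,\mathrm{Co}$ | $p^2/h$ |
| New, face version (triangles, tetrahedra) | $\log^2(p+2)\,\mathrm{Co}$ | $\log^2(p+2)/h$ |
| **New, vertex version** | $\mathrm{Co}$ | $1/h$ |

We also prove two lower bounds. The vertex version is worst-case optimal among all local methods, up to a constant. The factor $p^2$ in [1, 2] belongs to those algorithms and cannot be removed by a better analysis.

## 2. Setting and results

### The discretization

On a polytope $\Omega\subset\mathbb R^d$, consider
$$Rq+\nabla u=g,\qquad \operatorname{div}q+\beta\cdot\nabla u+\nu u=f .$$
The matrix field $R$ and the function $\nu$ are bounded, and $\beta$ is Lipschitz. The matrix $R$ need not be symmetric. For constants $\kappa,\lambda>0$, assume
$$Ry\cdot y\ge\kappa^{-1}|y|^2,\qquad \nu-\tfrac12\operatorname{div}\beta\ge\lambda .$$

The mesh is conforming. It consists either of simplices with the spaces $P_p$ or of parallelepipeds with the spaces $Q_p$, where $p\ge1$. Every element has diameter at most $h$ and contains a ball of radius $h/\varsigma$. **The constant $C$ and the constants in $\lesssim$ depend only on $d$ and $\varsigma$.** Each boundary face is either a Dirichlet face or a wall. On a wall, $\beta\cdot n=0$ and the numerical flux is prescribed.

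Let $V$ be the broken polynomial space and $\Pi$ the $L^2$ projection onto it. Let $U$ consist of the pairs $\mathbf u=(u,\hat u)$, where $u\in V$ and $\hat u$ is a single-valued facewise polynomial of degree $p$ that vanishes on Dirichlet faces. We write $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$ for integrals over elements and element boundaries, with norms $\|\cdot\|$ and $\|\cdot\|_\partial$.

Put $[u]=u-\hat u$. Define the discrete gradient $G\mathbf u\in V^d$ by
$$(G\mathbf u,r)=-(u,\operatorname{div}r)+\langle\hat u,r\cdot n\rangle=(\nabla u,r)-\langle[u],r\cdot n\rangle\qquad(r\in V^d).$$

The numerical flux is $q\cdot n+(\beta\cdot n)u+\tau[u]$, where $\tau$ is bounded and $\tau+\frac12\beta\cdot n\ge\tau_0>0$. Subtracting the weak conservation condition from the local equations puts the HDG method in the form $\mathcal A(X,Y)=\mathcal F(Y)$ for all $Y$. Here $X=(q,\mathbf u)$ and $Y=(r,\mathbf v)$ lie in $V^d\times U$, and
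$$\mathcal A(X,Y)=(Rq,r)+(G\mathbf u,r)-(q,G\mathbf v)+\mathcal M(\mathbf u,\mathbf v),$$
$$\mathcal M(\mathbf u,\mathbf v)=((\nu-\operatorname{div}\beta)u,v)-(\beta u,\nabla v)+\langle(\beta\cdot n)u+\tau[u],[v]\rangle .$$
For homogeneous boundary data, $\mathcal F(Y)=(g,r)+(f,v)$.

Summed over the mesh, $\langle(\beta\cdot n)\hat u,\hat u\rangle=0$. Integration by parts therefore gives
$$\mathcal A(X,X)\ge\kappa^{-1}\|q\|^2+\lambda\|u\|^2+\tau_0\|[u]\|_\partial^2. \tag{1}$$
In particular, the discrete solution exists and is unique.

### The iteration

Set
$$b=\|\beta\|_\infty+h\operatorname{Lip}\beta,\qquad \ell=\sqrt{\kappa/\lambda},\qquad \theta=\max\{\kappa\|R\|_\infty,\ \ell/h\}\ge1,$$
$$\Gamma=1+\frac{\|\nu-\operatorname{div}\beta\|_\infty}{\lambda}+\frac{\|\tau\|_\infty+b}{\tau_0},\qquad 
\Lambda=\Gamma+\min\Big\{\frac b{\sqrt{\kappa\lambda}},\ \frac{bp^2}{\theta\lambda h}\Big\}.$$
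Put $\alpha=\kappa/\theta$ and $\sigma=\theta\lambda$, so that $\alpha\sigma=\kappa\lambda$ and $\alpha\le\sigma h^2$. Define
$$E(\mathbf u,\mathbf v)=\alpha(G\mathbf u,G\mathbf v)+\sigma(u,v)+\tau_0\langle[u],[v]\rangle,\qquad E(\mathbf u)=E(\mathbf u,\mathbf u).$$

We use one of two families of subspaces $U_i\subset U$.

- **Vertex version.** For each vertex, take the pairs supported on the elements and faces containing that vertex.
- **Face version.** For each face $F$, take the pairs with $\hat u$ supported on $F$ and $u$ supported on the elements adjacent to $F$.

For a functional $\mathcal F_2$ on $U$, let $B\mathcal F_2=\sum_i\mathbf w_i$, where $\mathbf w_i\in U_i$ solves $E(\mathbf w_i,\cdot)=\mathcal F_2$ on $U_i$. Identify functionals on $V^d$ with their $L^2$ representatives, and put $\mathcal P(\mathcal F_1,\mathcal F_2)=(\alpha\Lambda\mathcal F_1,B\mathcal F_2)$. The iteration is a preconditioned form of Korpelevich's extragradient step [9]:
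$$X^{k+1/2}=X^k+\eta\,\mathcal P(\mathcal F-\mathcal AX^k),\qquad X^{k+1}=X^k+\eta\,\mathcal P(\mathcal F-\mathcal AX^{k+1/2}). \tag{2}$$

After static condensation, applying $B$ consists of independent element solves and independent trace solves. There is one trace solve per face or per vertex, with $O(p^{d-1})$ unknowns. With stored dense factorizations, a step costs $O(p^{2d})$ per element, as in iHDG. No ordering of the unknowns and no global communication is needed.

### Results

We measure errors in the norm $|||X|||^2=(\alpha\Lambda)^{-1}\|q\|^2+E(\mathbf u)$.

**Theorem 1.** For the vertex version let $S=1$. For the face version on triangles or tetrahedra let
$$S=\frac{\sigma h^2+\tau_0h}{\alpha}\,\log^2(p+2).$$
There is $\eta_*>0$, depending only on $d$ and $\varsigma$, such that for $\eta=\eta_0/\Lambda$ with $0<\eta_0\le\eta_*$,
$$|||X^k-X|||\le\varepsilon_k\,|||X^0-X|||,\qquad \varepsilon_k=C\sqrt S\,\exp\Big(-\frac{\eta_0^2\,k}{C\,S\,\theta\Lambda}\Big).$$
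If $X^0=0$ and the boundary data are homogeneous, then also
$$\sqrt\lambda\,\|u^k-u\|\le\varepsilon_k\,\mathcal D,\qquad \mathcal D^2=\kappa\|g\|^2+\lambda^{-1}\|f\|^2. \tag{3}$$

**Corollary 2.** Take $\eta_0=\eta_*$. For every $h$ and $p$, the vertex version reduces the error by a factor $\varepsilon\le\frac12$ in $O(N\log(1/\varepsilon))$ steps, with $N$ as follows.

(a) For the shallow water scheme of [1], with Coriolis parameter $f_c$, friction $\gamma\ge0$ and $\mathrm{Co}=\sqrt\Phi\,\Delta t/h$,
$$N=1+\mathrm{Co}+\|f_c\|_\infty\Delta t .$$

(b) For the upwind convection–diffusion scheme of [1],
$$N=\Gamma\Big(1+\frac1h\sqrt{\frac\kappa\lambda}\Big)+\frac b{\lambda h}+\min\Big\{\frac b{\sqrt{\kappa\lambda}},\ \frac{bp^2}{\lambda h}\Big\}.$$

Both quantities are bounded independently of $p$.

*Proof.* For (a), let $u$ be the geopotential height and $q$ the velocity multiplied by $\Phi$. With $J$ a rotation by a right angle, the scheme has
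$$R=\Phi^{-1}\big((\Delta t^{-1}+\gamma)I+f_cJ\big),\qquad \beta=0,\qquad \nu=\lambda=\Delta t^{-1},\qquad \tau=\tau_0=\sqrt\Phi .$$
Thus $\kappa=\Phi/(\Delta t^{-1}+\gamma)$, $\Lambda=3$ and $\theta\le N$.

For (b), $R=\kappa^{-1}I$ and $\tau+\frac12\beta\cdot n=\frac12\sqrt{(\beta\cdot n)^2+4}$. We may take $\tau_0=1$, and then $\theta\Lambda\le N$. ∎

When $h$ is small enough that $\theta=\ell/h$, the face version has
$$S\theta=h^{-1}(\ell+\tau_0/\lambda)\log^2(p+2).$$
For shallow water this is at most $2\,\mathrm{Co}\log^2(p+2)$. This gives the third row of the table.

Call a method *$k$-local* if its output on an element vanishes whenever the data vanish within $k$ layers of that element. Started from zero, $k$ steps of iHDG, iHDG-II or (2) form a $2k$-local method.

**Theorem 3.** Consider square elements with $R=\lambda I$, $\kappa=1/\lambda$, $\nu=\lambda$, $\beta=0$ and $\tau=1$. This is a special case of both schemes above, with $\mathrm{Co}=1/(\lambda h)$. Let $p\ge1$.

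(a) For every $\mathrm{Co}\ge6$ and every $k$, there are a mesh and data for which the output $\tilde u$ of every $k$-local method satisfies
$$\sqrt\lambda\,\|\tilde u-u\|\ge\tfrac18\,e^{-2-2k/\mathrm{Co}}\,\mathcal D>0 .$$

(b) On two adjacent squares with Dirichlet outer boundary, iHDG diverges for some initial guess if $(p+1)^2\mathrm{Co}>4$. The spectral radius of iHDG-II is at least $1-4/((p+1)^2\mathrm{Co})$.

Part (a) matches (3) for the vertex version, up to constants.

**Scope.** The bound in Corollary 2(b) is uniform in $p$ for fixed $\kappa$, and uniform as $\kappa\to0$ for fixed $p$. I do not claim uniformity in the joint limit, or any new result for pure transport. The constant $\eta_*$ is not computed explicitly.

## 3. Estimates on one simplex

In this section $h=1$ and all norms refer to one simplex $K$. Let $x_i$ be its vertices, $\psi_i$ the barycentric coordinates, $F_i$ the opposite faces and $h_i$ the corresponding heights. Let $\Pi_j$ be the $L^2$ projection onto $P_j$. Let $H_j$ be the orthogonal complement of $P_{j-1}$ in $P_j$, and write $w_j$ for the component of $w$ in $H_j$.

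For $y\in H_j$ we have $(x-x_i)\cdot\nabla y-jy\in P_{j-1}$. Combining this with the divergence theorem for $(x-x_i)y^2$ gives
$$((x-x_i)\cdot\nabla y,y)=j\|y\|^2,\qquad h_i\|y\|_{F_i}^2=(2j+d)\|y\|^2. \tag{4}$$
A dimension count then recovers the known fact that restriction $H_j\to P_j(F_i)$ is bijective. By (4) and Cauchy–Schwarz,
$$\|w\|_\partial^2\lesssim(m'-m+1)(m'+1)\|w\|^2\qquad(w\in H_m\oplus\dots\oplus H_{m'}). \tag{5}$$

Write $\partial_{il}=(x_i-x_l)\cdot\nabla$. We use the classical spectral identity for the Legendre operator on a simplex [10]:
$$\sum_{i<l}\int_K\psi_i\psi_l(\partial_{il}w)^2=\sum_j j(j+d)\|w_j\|^2 . \tag{6}$$

The first lemma shows that once the top mode of $u$ is removed, the discrete gradient controls the jump with a gain of $\sqrt p$. This compensates for the weak upwind penalty.

**Lemma 4.** Let $u^\flat=\Pi_{p-1}u$. Then $G(u^\flat,\hat u)=G\mathbf u$, and
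$$p\,\|\hat u-u^\flat\|_\partial^2\lesssim\|G\mathbf u\|^2, \tag{7}$$
$$\sum_{j<p}j^2\|u_j\|^2\lesssim\|G\mathbf u\|^2. \tag{8}$$

*Proof.* The first claim holds because $\operatorname{div}P_p^d\subset P_{p-1}$. Put $\mu=\hat u-u^\flat$. Since $\nabla u^\flat\in P_{p-2}^d$,
$$(G\mathbf u,r)=\langle\mu,r\cdot n\rangle\qquad(r\in H_{p-1}^d\oplus H_p^d). \tag{9}$$

Choose $y^i\in H_p$ with $y^i=\mu$ on $F_i$. Take $r=z(x_i-x_0)$ in (9), with $z\in H_p$. On $F_l$ the normal is $-h_l\nabla\psi_l$. The polarized form of (4) therefore gives
$$(G\mathbf u,r)=(2p+d)(y^0-y^i,z).$$
Hence $\|y^i-y^0\|\lesssim p^{-1}\|G\mathbf u\|$. By (4), $\|\mu-y^0\|_\partial\lesssim p^{-1/2}\|G\mathbf u\|$.

Next take $r=\Pi_{p-1}((x-x_0)y^0)$. This field lies in $H_{p-1}^d$ and satisfies $\|r\|\lesssim\|y^0\|$. By (4) and (9),
$$p\|y^0\|^2=(\nabla y^0,r)=\langle y^0,r\cdot n\rangle=(G\mathbf u,r)-\langle\mu-y^0,r\cdot n\rangle\lesssim\|G\mathbf u\|\,\|y^0\|.$$
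Thus $\|y^0\|_\partial\lesssim p^{-1/2}\|G\mathbf u\|$, which proves (7).

For (8), take
$$r=\sum_{i<l}\psi_i\psi_l(\partial_{il}u^\flat)(x_i-x_l)\in P_p^d.$$
It has $r\cdot n=0$ on $\partial K$. Let $s$ be the value of (6) for $w=u^\flat$. Then $s=(\nabla u^\flat,r)=(G\mathbf u,r)$ and $\|r\|^2\lesssim s$. Hence $s\lesssim\|G\mathbf u\|^2$. ∎

For a vertex $a=x_i$, write $\psi_a=\psi_i$ and define
$$\xi_a=\psi_a\,(a-x)=\sum_l\psi_i\psi_l(x_i-x_l),\qquad M_aw=\psi_aw+p^{-1}\xi_a\cdot\nabla w .$$
The operator $M_a$ multiplies a barycentric monomial of degree $p$ by its exponent of $\psi_a$, divided by $p$. Diening, Storn and Tscherpel [11] used a splitting of this kind for the $L^2$ norm. We need four properties.

- $M_a$ maps $P_p$ into $P_p$, because the terms of degree $p+1$ cancel.
- $\sum_aM_a=I$, because $\sum_a\xi_a=0$.
- The field $\xi_a$ is tangent to every subsimplex. Hence the same formula defines $M_a$ on each face, intrinsically and compatibly with restriction. On the face opposite $a$, it is zero.
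- By (6), $\|\xi_a\cdot\nabla w\|\lesssim p\|w\|$ on $P_p$. Hence $M_a$ is bounded in $L^2$ uniformly in $p$, on $K$ and on each face.

**Lemma 5.** $\ \|G(M_au,M_a\hat u)\|\lesssim\|G\mathbf u\|+\sqrt p\,\|[u]\|_\partial+\|u\|$.

*Proof.* For $r\in P_{p+1}^d$ put $\mathcal G(r)=-(u,\operatorname{div}r)+\langle\hat u,r\cdot n\rangle$. Then
$$\mathcal G(r)=(G\mathbf u,\Pi_pr)-\langle[u],r_{p+1}\cdot n\rangle,$$
so (4) gives
$$|\mathcal G(r)|\lesssim(\|G\mathbf u\|+\sqrt p\,\|[u]\|_\partial)\|r\|. \tag{10}$$

Write $\xi=\xi_a$. For $r\in P_p^d$ set
$$Lr=(\xi\cdot\nabla)r+(\operatorname{div}\xi)r-(r\cdot\nabla)\xi\in P_{p+1}^d .$$
Then $\|Lr\|\lesssim p\|r\|$, and
$$\operatorname{div}Lr=\operatorname{div}(\xi\operatorname{div}r),\qquad Lr\cdot n=\operatorname{div}_F\big(\xi\,(r\cdot n)\big)\quad\text{on each face }F.$$
The first identity follows by expansion. The second uses $\xi\cdot n=0$ on $F$ and $\operatorname{div}\xi=\operatorname{div}_F\xi+\partial_n(\xi\cdot n)$.

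Integrate the terms containing $\xi\cdot\nabla$ by parts, on $K$ and on each face. Tangency eliminates the boundary terms, and we obtain
$$(G(M_au,M_a\hat u),r)=\mathcal G(\psi_ar)+(u\nabla\psi_a,r)-p^{-1}\mathcal G(Lr).$$
Now apply (10). ∎

## 4. Stable splittings

**Proposition 6.** Every $\mathbf u\in U$ has a splitting $\mathbf u=\sum_i\mathbf u_i$ with $\mathbf u_i\in U_i$ and $\sum_iE(\mathbf u_i)\lesssim S\,E(\mathbf u)$.

Rescaling the mesh to $h=1$ replaces $(\alpha,\sigma,\tau_0)$ by a common multiple of $(\alpha,\sigma h^2,\tau_0h)$. We may therefore assume $h=1$ and $\alpha\le\sigma$. Write $E_K$ for the contribution of the element $K$.

### Vertex version on simplices

On each element containing $a$, set $\mathbf u_a=(N_au,M_a\hat u)$, where
$$N_au=\begin{cases}M_au,&\tau_0\ge p\alpha,\\ M_au^\flat+u_p/(d+1),&\tau_0<p\alpha.\end{cases}$$
Set $\mathbf u_a=0$ elsewhere. The traces are single-valued and vanish on Dirichlet faces and on faces not containing $a$. Thus $\mathbf u_a\in U_a$ and $\sum_a\mathbf u_a=\mathbf u$. In both cases $\|N_au\|\lesssim\|u\|$.

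Suppose $\tau_0\ge p\alpha$. The jump of $\mathbf u_a$ is $M_a[u]$, and Lemma 5 gives $E_K(\mathbf u_a)\lesssim E_K(\mathbf u)$.

Suppose $\tau_0<p\alpha$. We have $G(u_p,0)=0$. Applying Lemma 5 to $(u^\flat,\hat u)$ and using (7) gives $\|G\mathbf u_a\|\lesssim\|G\mathbf u\|+\|u\|$. On $\partial K$ we have $u_p=[u]+(\hat u-u^\flat)$, so
$$\tau_0\|N_au-M_a\hat u\|_\partial^2\lesssim\tau_0\|[u]\|_\partial^2+\tau_0\|\hat u-u^\flat\|_\partial^2\lesssim\tau_0\|[u]\|_\partial^2+\alpha\|G\mathbf u\|^2 .$$
Again $E_K(\mathbf u_a)\lesssim E_K(\mathbf u)$. Summing over vertices and elements proves the claim.

### Vertex version on parallelepipeds

The operator $G$ transforms like a gradient under affine maps, so it suffices to work on the unit cube. There the $l$th component of $G$ is the one-dimensional discrete gradient along the lines parallel to the $l$th axis. Thus $E_K$ is equivalent to the sum over $l$ of the one-dimensional energies, integrated over those lines.

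For a vertex $a=(a_1,\dots,a_d)$, use the interval operators just constructed. Apply $\bigotimes_iN_{a_i}$ to $u$. Apply $\bigotimes_{i\ne l}N_{a_i}$ to $\hat u$ on the face through $a$ normal to the $l$th axis, and put zero on the faces not containing $a$.

The operators $N_{a_i}$ are affine invariant, and the same case applies on every element. Hence the face operators agree from both sides of a face. The pieces sum to $\mathbf u$.

For the energy in direction $l$, the factor acting in that direction is bounded by the simplex result with $d=1$. The other factors are $L^2$-bounded and commute with the discrete gradient and jump in direction $l$. Therefore $E_K(\mathbf u_a)\lesssim E_K(\mathbf u)$.

### Face version

Let $\|\mu\|_*=\sup_{\phi\in H^1(K)}\langle\mu,\phi\rangle/\|\phi\|_{H^1}$. We use the polynomial extension theorem ([12, Theorem 7.1] and [13, Appendix A]; see [14] for triangles):

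> If $\mu$ is a facewise polynomial of degree at most $p$ with mean zero on $\partial K$, there is a divergence-free $r\in P_p^d$ with $r\cdot n=\mu$ and $\|r\|\lesssim\|\mu\|_*$.

Adding a multiple of $x-x_0$ shows that every facewise polynomial $\mu$ of degree at most $p$ is the normal trace of some $r\in P_p^d$ with $\|r\|+\|\operatorname{div}r\|\lesssim\|\mu\|_*$. Therefore
$$\langle\hat u,\mu\rangle=(G\mathbf u,r)+(u,\operatorname{div}r)\lesssim(\|G\mathbf u\|+\|u\|)\|\mu\|_* .$$
By Hahn–Banach, there is $W\in H^1(K)$ whose facewise $L^2$ projection is $\hat u$, with $\|W\|_{H^1}\lesssim\|G\mathbf u\|+\|u\|$.

We now use a logarithmic cutoff, as is usual in substructuring. Fix $F=F_0$ and set
$$\delta=(p+2)^{-2},\qquad m=\min_{i\ge1}\psi_i,\qquad \varrho=m+\psi_0+\delta,\qquad \chi=m/\varrho .$$
Then $\chi=0$ on the other faces, $1-\chi=\delta/\varrho$ on $F$, and $|\nabla\chi|\lesssim1/\varrho$.

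Put $\omega=\log(p+2)\|W\|_{H^1}$. We claim that
$$\|W/\varrho\|\lesssim\omega. \tag{11}$$
Leray's inequality states that, for $v\in H_0^1$ of the planar disc $\{|y|<R_0\}$,
$$\int\frac{v^2}{|y|^2\log^2(R_0/|y|)}\le4\int|\nabla v|^2 .$$
Extend $W$ boundedly to a compactly supported $H^1$ function. Apply the inequality, with a large fixed $R_0$, on the planes orthogonal to $\{\psi_0=\psi_i=0\}$. On $K$, the distance $t$ to this set satisfies
$$t\lesssim\psi_0+\psi_i,\qquad t\log(R_0/t)\lesssim(t+\delta)\log(1/\delta).$$
Summing over $i$ proves (11).

It follows that $\|\chi W\|_{H^1}\lesssim\omega$. For $\zeta=\delta W/\varrho$, it gives $\|\zeta\|\lesssim\delta\omega$ and $\|\zeta\|_{H^1}\lesssim\omega$. The trace inequality $\|\zeta\|_\partial^2\lesssim\|\zeta\|\|\zeta\|_{H^1}$ then yields $\|\zeta\|_\partial\lesssim\omega/p$.

On $K$, define $\mathbf w_F=(\Pi_{p-1}(\chi W),\ \hat u\,1_F)$. For $r\in P_p^d$,
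$$(G\mathbf w_F,r)=(\nabla(\chi W),r)+\langle\zeta,r\cdot n\rangle_F\lesssim\omega\|r\|$$
by (5). Using (7) for the jump, we obtain
$$E_K(\mathbf w_F)\lesssim(\alpha+\sigma+\tau_0)\,\omega^2\lesssim S\,E_K(\mathbf u).$$

Carrying out this construction on each element adjacent to $F$ gives $\mathbf w_F\in U_F$. The remainder $\mathbf u-\sum_F\mathbf w_F$ has zero face component, and its energy on $K$ is $\lesssim S\,E_K(\mathbf u)$. Assign its restriction to $K$ to any one face of $K$. This completes the proof of Proposition 6. ∎

## 5. The convection term

**Proposition 7.** $\ |\mathcal M(\mathbf u,\mathbf v)|\lesssim\Lambda\,E(\mathbf u)^{1/2}E(\mathbf v)^{1/2}$.

*Proof.* The reaction and penalty terms are bounded with constant $\Gamma$. It remains to bound
$$c(\mathbf u,\mathbf v)=-(\beta u,\nabla v)+\langle(\beta\cdot n)u,[v]\rangle .$$

The standard inverse inequalities are $\|\nabla v\|\lesssim p^2h^{-1}\|v\|$ and $\|u\|_\partial\lesssim ph^{-1/2}\|u\|$. They bound $c$ with a constant $\lesssim bp^2/(\sigma h)+b/\tau_0$. This gives one alternative in the definition of $\Lambda$.

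For the other, put $\Pi^\perp=I-\Pi$. By the definition of $G$,
$$c(\mathbf u,\mathbf v)=-(\beta u,G\mathbf v)+\langle\Pi^\perp(\beta u)\cdot n,[v]\rangle .$$
The first term is bounded with constant $b/\sqrt{\alpha\sigma}=b/\sqrt{\kappa\lambda}$. We claim that on each element
$$|\langle\Pi^\perp(\beta u)\cdot n,[v]\rangle|\lesssim b\big(\|u\|\|G\mathbf u\|+h^{-1}\|u\|^2+\|[u]\|_\partial^2\big)^{1/2}\|[v]\|_\partial. \tag{12}$$
Since $\sigma h\ge\sqrt{\kappa\lambda}$, the expression in parentheses is $\lesssim((\kappa\lambda)^{-1/2}+\tau_0^{-1})E_K(\mathbf u)$. Thus (12) gives a constant $\lesssim b/\sqrt{\kappa\lambda}+b/\tau_0$, as required.

To prove (12) on a simplex, scale to $h=1$ and let $\phi$ be a component of $\beta$. Jackson's theorem gives $\phi^{(m)}\in P_m$ with $\|\phi-\phi^{(m)}\|_\infty\lesssim b/(m+1)$. By (5), for continuous $\varphi$ and $w\in P_p$,
$$\|\Pi^\perp(\varphi w)\|_\partial\lesssim p\,\|\varphi\|_\infty\|w\|. \tag{13}$$

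Telescoping over dyadic degrees writes $\phi$ as the sum of:

- a constant;
- polynomials $\varphi_m\in P_m$, for powers of two $m\le p$, with $\|\varphi_m\|_\infty\lesssim b/m$;
- a remainder bounded by $Cb/p$.

Since $\Pi^\perp(\varphi_mw)\in H_{p+1}\oplus\dots\oplus H_{p+m}$, estimate (5) bounds its boundary norm by $Cb\sqrt{p/m}\,\|w\|$. Summing over $m$ and using (13) for the remainder gives
$$\|\Pi^\perp(\phi w)\|_\partial\lesssim b\sqrt p\,\|w\|\qquad(w\in P_p). \tag{14}$$

Split $u=u'+u''+u_p$, with $u'=\Pi_{\lfloor p/2\rfloor}u$. Since $\phi^{(\lceil p/2\rceil)}u'\in P_p$, estimate (13) gives $\|\Pi^\perp(\phi u')\|_\partial\lesssim b\|u\|$. By (8), $p\|u''\|^2\lesssim\|u\|\|G\mathbf u\|$. By (4) and (7),
$$\sqrt p\,\|u_p\|\lesssim\|u_p\|_\partial\lesssim\|[u]\|_\partial+p^{-1/2}\|G\mathbf u\|.$$
Multiplying by $\sqrt p\,\|u_p\|$ and using Young's inequality gives
$$p\|u_p\|^2\lesssim\|[u]\|_\partial^2+\|u\|\|G\mathbf u\|.$$
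Applying (14) to $u''+u_p$ proves (12).

On a face of the cube, $[v]$ is a tensor-product polynomial. We may therefore replace $\Pi$ in (12) by the one-dimensional projection in the normal direction. Apply the interval estimate on each normal line, integrate over the face and use Cauchy–Schwarz. An affine map, applied to each component of $\beta u$, gives (12) on parallelepipeds. ∎

## 6. Proof of Theorem 1

The additive Schwarz identity [15, Chapter 2] states that $B$ is symmetric positive definite and
$$(B^{-1}\mathbf u)(\mathbf u)=\min\Big\{\sum_iE(\mathbf u_i):\ \mathbf u=\sum_i\mathbf u_i,\ \mathbf u_i\in U_i\Big\}.$$
At most $2^d$ subspaces contribute on any element, so $E(\sum_i\mathbf u_i)\le2^d\sum_iE(\mathbf u_i)$.

Define $\|Y\|_P^2=(\alpha\Lambda)^{-1}\|r\|^2+(B^{-1}\mathbf v)(\mathbf v)$. Proposition 6 gives
$$|||Y|||^2\lesssim\|Y\|_P^2\lesssim S\,|||Y|||^2. \tag{15}$$
Let $T=\mathcal P\mathcal A$, so that $(TY,Y')_P=\mathcal A(Y,Y')$.

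**Continuity.** Since $\|R\|_\infty\le\theta/\kappa=1/\alpha$, the term containing $R$ is bounded in $|||\cdot|||$ with constant $\Lambda$. The two terms containing $G$ are bounded with constant $\sqrt\Lambda$. Proposition 7 and (15) therefore give $\|T\|_P\le C_1\Lambda$, with $C_1$ depending only on $d$ and $\varsigma$. Take $\eta_*=\min\{1,1/(2C_1)\}$, so that $\eta\|T\|_P\le\frac12$.

**Recovering the gradient.** Estimate (1) does not control $G\mathbf v$, but the first HDG equation does:
$$\alpha\|G\mathbf v\|^2\le2\alpha\|\Pi Rr+G\mathbf v\|^2+2\theta\kappa^{-1}\|r\|^2 .$$
The first component of $TY$ is $\alpha\Lambda(\Pi Rr+G\mathbf v)$. With (1), this gives
$$|||Y|||^2\le3\theta\,\mathcal A(Y,Y)+2\alpha\|\Pi Rr+G\mathbf v\|^2\le3\theta\,\mathcal A(Y,Y)+\frac2\Lambda\|TY\|_P^2. \tag{16}$$

**Contraction.** Let $e=X^k-X$ and $Y=e-\eta Te$. The next error is $e^+=e-\eta TY$. Expanding the square gives
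$$\|e^+\|_P^2=\|e\|_P^2-2\eta\,\mathcal A(Y,Y)-\eta^2\|Te\|_P^2+\eta^2\|TY-Te\|_P^2 .$$
We have $\|TY-Te\|_P\le\frac12\|Te\|_P$, and hence $\|TY\|_P\le\frac32\|Te\|_P$. By (16),
$$\|e\|_P^2-\|e^+\|_P^2\ge2\eta\,\mathcal A(Y,Y)+\frac{\eta^2}3\|TY\|_P^2\ge\frac{\eta_0^2}{6\theta\Lambda}|||Y|||^2 .$$
Finally, $\|Y\|_P\ge\frac12\|e\|_P$, so (15) yields
$$\|e^+\|_P^2\le\Big(1-\frac{\eta_0^2}{CS\theta\Lambda}\Big)\|e\|_P^2 .$$
Iterating and applying (15) proves the first assertion.

For (3), estimate (1) gives $\mathcal A(X,X)\le\mathcal D^2$. Also $\Pi Rq+G\mathbf u=\Pi g$, so the first inequality in (16) gives $|||X|||^2\le5\theta\mathcal D^2$. Since $\theta\lambda\|u^k-u\|^2\le|||X^k-X|||^2$, estimate (3) follows after enlarging $C$. ∎

## 7. Proof of Theorem 3

Scale to $h=1$, so that $\lambda=1/\mathrm{Co}$ and $\kappa=\mathrm{Co}$.

### Part (a)

Let $m=\lceil1/\lambda\rceil$. Take one row of $2k+3m$ squares with wall boundaries. Let $w$ be a piecewise polynomial of degree at most $p$ in the horizontal variable, vanishing at both ends.

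Set $u=w$ and $q=(w,0)$. Let $\hat u$ equal $w$ on horizontal faces and the left limit of $w$ on vertical faces, with value zero at the left wall. The numerical flux is then conservative and vanishes on the walls. These functions solve the HDG equations with $g=(f,0)$, where on each cell, identified with $(0,1)$,
$$\int fv=\lambda\int wv-\int wv'+w(1)v(1)-a\,v(0)\qquad(v\in P_p). \tag{17}$$
Here $a$ is the left limit of $w$ at the left end of the cell.

Choose $w$ as follows.

- On the first $m$ cells, it rises linearly from $0$ to $1$.
- On the next $2k+m$ cells, it solves (17) with $f=0$.
- On the last $m$ cells, it goes linearly from its last outflow value to $0$.

On a middle cell, testing (17) with $w$, $1$ and $x$ gives
$$2\lambda\|w\|^2+w(1)^2+(w(0)-a)^2=a^2,$$
$$w(1)=a-\lambda\bar w,\qquad \bar w-w(1)=\lambda\int xw,$$
where $\bar w$ is the mean. The first identity shows that the cell problem is uniquely solvable and that $|w(1)|\le|a|$. For $a>0$ and $\lambda\le\frac16$, it also gives $|\bar w-w(1)|\le\sqrt{\lambda/6}\,a\le a/6$. Consequently
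$$w(1)\ge(1-\tfrac76\lambda)a\ge e^{-2\lambda}a,\qquad \bar w\ge a/2 .$$

On the two ramps $|f|\le2\lambda$, so $0<\mathcal D^2\le16m\lambda$. On the central $m$ cells, a $k$-local method returns zero, whereas $\bar w\ge\frac12e^{-2\lambda k-2}$. Hence
$$\lambda\|\tilde u-u\|^2\ge\tfrac14m\lambda\,e^{-4\lambda k-4}\ge\tfrac1{64}e^{-4\lambda k-4}\,\mathcal D^2 .$$

### Part (b)

Let $F$ be the common face. For $\mu\in P_p(F)$, let $(q,\mathbf u)$ solve the homogeneous local problem on one square, with $\hat u=\mu$ on $F$ and $\hat u=0$ elsewhere. Define $Z\mu=\mu-(q\cdot n+u)|_F$. By reflection, $Z$ is the same for both squares. The local equations give
$$\langle Z\mu,\mu'\rangle_F=\kappa(G\mathbf u,G\mathbf u')+\lambda(u,u')+\langle[u],[u']\rangle,$$
so $Z$ is symmetric positive definite.

Use coordinates $(s,t)\in(0,1)^2$, with $F=\{s=1\}$. Let $\varphi=\sum_{j\le p}(2j+1)L_j$, where $L_j$ are the Legendre polynomials on $(0,1)$ normalized by $L_j(1)=1$. Then $\varphi(1)^2=(p+1)^2\|\varphi\|^2$.

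The field $r=(\varphi(s)\varphi'(t),-\varphi'(s)\varphi(t))$ lies in $Q_p^2$ and is divergence-free. For $\mu=r\cdot n|_F$,
$$(G\mathbf u,r)=\|\mu\|_F^2=\tfrac12(p+1)^2\|r\|^2 .$$
Thus $\|G\mathbf u\|^2\ge\frac12(p+1)^2\|\mu\|_F^2$, and $Z$ has an eigenvalue $z\ge\frac12(p+1)^2\mathrm{Co}$.

The iHDG update averages the two values of $q\cdot n+u$. It therefore reads $\hat u^{k+1}=(I-Z)\hat u^k$, which has a growing mode if $z>2$.

In iHDG-II, each element averages its own new value with its neighbor's old value [2]. This gives
$$(I+Z)\hat u_1^{k+1}=(I-Z)\hat u_2^k,$$
together with the same equation with the indices exchanged. The spectral radius is at least $|z-1|/(z+1)\ge1-2/z$. ∎
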